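\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{defi}{Definition}[section]
\newenvironment{pf}{\noindent{\sl Proof.}\ }{\hfill$\Box$\medskip}
\newcommand{\sub}[1]{\bigskip\noindent{\bf #1}\\}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\MM}{\mathbb M}
\newcommand{\VV}{\mathbb V}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\newcommand{\ka}{\kappa}
\newcommand{\vf}{\varphi}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
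\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\bz}{\bar z}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Res}{Res}

\title{Higher times for the isomonodromy\\ and Knizhnik--Zamolodchikov equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Levin and Olshanetsky proposed that the higher Hitchin integrals generate
monodromy preserving flows, with the parameters of $\cW$-structures as times.
Their construction depends on a nonlinear moment equation which was left
unsolved. We solve it by a convergent iteration, for every reductive group,
genus and number of marked points, under a smallness condition that cannot be
dropped. The Hamiltonians are in involution at each time, have a potential, and
generate isomonodromic flows at every nonzero level. We then construct the higher
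Knizhnik--Zamolodchikov--Bernard equations predicted in the same work, for every
simple Lie algebra, as power series in the new times. In genus zero they extend
the KZ connection to a connection which is flat at all noncritical levels and
contains all the higher Gaudin Hamiltonians. On any tensor product of
finite-dimensional irreducible modules this extension can be made holomorphic
without changing a prescribed finite jet.
\end{abstract}

\section{Introduction}

The quadratic integrals of a Hitchin system \cite{H,Ne} survive when the Higgs
field $L$ is replaced by a connection $\ka\p+L$. They become the Hamiltonians of
the monodromy preserving equations
\begin{equation}\label{lax}
\ka\frac{dL}{dt_s}-\ka\p M_s+[M_s,L]=0,
\end{equation}
whose times are the moduli of the marked curve. Their quantization gives the
Knizhnik--Zamolodchikov--Bernard (KZB) equations, with $\ka$ measuring the
distance from the critical level. This part of the theory is well established
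\cite{LO1,Kr,BF}.

Levin and Olshanetsky \cite{LO} extended the picture to integrals of degree
$k>2$. The new times are the coefficients of $(1-k,1)$-differentials, which
describe $\cW_k$-structures, and (\ref{lax}) is derived by symplectic reduction.
The derivation presupposes a solution of the moment equation. For $k=3$ on the
sphere this equation reads
\begin{equation}\label{LOeq}
\bp L+\p\Big(\mu L+\frac1{2\ka}\rho L^2\Big)=0,\qquad
L\sim\frac{p_a}{z-x_a}\quad(z\to x_a),
\end{equation}
and it was left unsolved for $\rho\ne0$. A later variant \cite{O} uses the
operators $(\ka\p+A)^j$. It loses the Hamiltonian form for $\ka\neq0$, and its
moment equation is treated by a formal expansion at $\ka=0$. The geometry of
the higher differentials has since been developed by Fock and Thomas
\cite{FT,Th}.

It was also predicted in \cite{LO} that WZW conformal blocks satisfy
Schr\"odinger equations in the higher times. At $\ka=0$ the higher quantum
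Hamiltonians are known \cite{FF,FFR,BD}. They cannot simply be added to the KZ
system. Indeed, a higher Gaudin Hamiltonian $h_s$ depends on the marked points,
so flatness forces the KZ Hamiltonians to move by
$\p H_a/\p t_s=\p h_s/\p x_a$. Commutativity must then be restored at every
order in $t$. Artamonov and Golubeva \cite{AG} looked for higher equations in
the positions alone. They found an obstruction for the cubic Casimir, and an
equation for special non-primary fields in types $B$ and $D$. We know of no
earlier construction of the equations predicted in \cite{LO}.

Our purpose is to prove the existence of both hierarchies.

\noindent$\bullet$ The moment equation has a unique small solution, holomorphic
in all parameters, for any reductive group and any marked curve. Its
Hamiltonians do not involve $\ka$ and satisfy $\{H_r,H_s\}=0$ and
$\p_rH_s=\p_sH_r$. Their flows preserve the monodromy (Theorem \ref{classical}).
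In general they do not extend meromorphically to the whole phase space
(Proposition \ref{sharp}).

\noindent$\bullet$ For any simple Lie algebra $\g$ there is a series
\[
\cF=\sum_{a<b}\Omega_{ab}\log(x_a-x_b)+\sum_st_sh_s(x)+O(t^2)
\]
with coefficients in $U(\g)^{\otimes n}$ such that $d\pm\ka^{-1}d\cF$ is flat for
all $\ka\neq0$. Here $h_s$ runs over all the higher Gaudin Hamiltonians. The
solutions are WZW correlators, up to a gauge transformation
(Theorem \ref{KZ}). Equations of the same type hold in every genus
(Theorem \ref{KZB}).

\noindent$\bullet$ On a tensor product of finite-dimensional irreducible
modules, near generic $x$, the series $\cF$ agrees to any prescribed order with
a holomorphic function having the same flatness property (Theorem \ref{conv}).

These three results occupy Sections 2, 3 and 4. The Conclusion lists what
remains open.

\section{The moment equation and isomonodromic deformations}

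\noindent{\bf 1. Phase space and times.}\\
Let $\g$ be the Lie algebra of a connected complex reductive group $G$, with a
nondegenerate invariant symmetric form $\langle\,,\rangle$. Let $\Sigma$ be a
compact Riemann surface of genus $g$ with marked points $x_1,\dots,x_n$,
$n\ge0$. Let $Q$ be the complement of small open discs around these points. For
$\g$-valued one-forms we use the skew pairing
\[
(\alpha,\beta)=\frac1{2\pi i}\int_\Sigma\langle\alpha\wedge\beta\rangle .
\]
We fix the gauge with a family of flat connections. This choice is what removes
$\ka$ from the moment equation.

\begin{defi}\label{chart}
A Lagrangian chart is a holomorphic family $A(u)$, $u\in U\subset\C^m$, of smooth
$\g$-valued one-forms supported in $Q$, with the following properties. Put
$A_i=\p A/\p u_i$ and $d_u=d+\ad A(u)=\p_u+\bp_u$.\\
i) The connections $d+A(u)$ are flat, and $(A_i,A_j)=0$.\\
ii) The forms $A_i^{0,1}$ are a basis of the cokernel of $\bp_u$ on $\g$-valued
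functions.\\
iii) The kernel of $\bp_u$ is a fixed subalgebra $\fk\subset\g$ of constants
commuting with $A(u)$.
\end{defi}

Such charts exist in every genus. For $g=0$ take $A=0$ and $\fk=\g$. For $g=1$
let $\fk$ be a Cartan subalgebra and take $A=u\vartheta$, where $u\in\fk$ is
generic and $\vartheta$ is a closed form supported in $Q$ and cohomologous to
$d\bz$. For $g\ge2$ start from any topologically trivial stable bundle. It
carries a flat connection, and $\fk$ is the centre of $\g$ \cite{Ra}. The
deformations of this connection form a holomorphic symplectic manifold
\cite{Go}, in which those preserving the bundle are Lagrangian. Take a
transverse Lagrangian germ, and gauge the connections to zero on the discs.

The phase space is
\[
\cR=\Big\{(u,v,p)\in U\times\C^m\times\g^n:\ \sum_ap_a\perp\fk\Big\}.
\]
A vector field $X$ on $\cR$ is Hamiltonian for a $\fk$-invariant function $H$ if
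there are $m_a\in\g$ such that
\begin{equation}\label{ham}
Xp_a=[p_a,m_a],\qquad
\de H=\sum_i(Xu_i\,\de v_i-Xv_i\,\de u_i)+\sum_a\langle m_a,\de p_a\rangle
\end{equation}
for all tangent vectors $\de$. This determines $X$ up to the action of $\fk$, and
$\{H,H'\}=XH'$ on invariant functions. Fixing the orbits of the $p_a$ and
dividing by $\fk$ gives the usual local description of the Hitchin phase space.

Each of the finitely many times $t_s$ is attached to a homogeneous invariant
polynomial $P_s$ of degree $d_s\ge2$ and to a smooth $(1-d_s,1)$-differential
$\rho_s$ supported in the interior of $Q$. We write $\p_s=\p/\p t_s$. For a
$\g$-valued $(1,0)$-form $\vf=L\,dz$ put
\[
f_t(\vf)=\sum_st_s\rho_s\nabla P_s(L)\,d\bz,\qquad \Phi=\vf+f_t(\vf).
\]
Invariance of $P_s$ gives $[L,\nabla P_s(L)]=0$, so $[\Phi\wedge\Phi]=0$. Hence,
with $\cA=\ka A+\Phi$, the connection $d+\ka^{-1}\cA$ is flat exactly when
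$d_u\Phi=0$. The moment equation with its boundary conditions is therefore
\begin{equation}\label{mom}
d_u\Phi=0\ \text{ off the marked points},\qquad
\Res_{x_a}\vf=p_a,\qquad (A_i,\Phi)=v_i .
\end{equation}
Here $\vf$ has at most simple poles at the $x_a$ and is of class $C^{1,\alpha}$
elsewhere, with $0<\alpha<1$ fixed. The Hamiltonians are
\begin{equation}\label{Hs}
H_s=\frac1{2\pi i}\int_\Sigma\rho_sP_s(L)\,dz\wedge d\bz .
\end{equation}
For $t=0$, Serre duality and Definition \ref{chart} give a unique solution
$\vf_0$ of (\ref{mom}). It is the Higgs field, linear in $(v,p)$ and holomorphic
in $u$. Thus the $H_s$ at $t=0$ are the Hitchin integrals.

\sub{2. Solution of the moment equation.}
Let $\|\cdot\|$ be the $C^{1,\alpha}$ norm on $Q$, and put $R=|v|+|p|$.

\begin{theor}\label{classical}
For every relatively compact open $U'\subset U$ there are $C,\varepsilon>0$
such that the following holds on the domain
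\begin{equation}\label{dom}
u\in U',\qquad \sum_s|t_s|R^{d_s-2}<\varepsilon .
\end{equation}
a) Problem (\ref{mom}) has exactly one solution with $\|\vf\|\le CR$. It is
holomorphic in $(u,v,p,t)$.\\
b) The Hamiltonians (\ref{Hs}) are $\fk$-invariant and satisfy
\begin{equation}\label{whit}
\{H_r,H_s\}=0,\qquad \p_rH_s=\p_sH_r .
\end{equation}
c) There are Hamiltonian vector fields $X_s$ of $H_s$ and $C^2$ functions
$M_s:\Sigma\to\g$, holomorphic near the marked points, such that for every $\ka$
\begin{equation}\label{lax2}
(\ka\p_s+X_s)\cA-\ka\,dM_s+[M_s,\cA]=0 .
\end{equation}
In particular, for $\ka\ne0$ the flows $\ka\p_s+X_s$ commute modulo $\fk$ and
preserve the conjugacy class of the monodromy of $\ka d+\cA$.
\end{theor}

The domain (\ref{dom}) contains any given $(v,p)$ for small times. It also
contains any given values of the higher times, if $(v,p)$ and the quadratic
times are small. We first solve the linear problem.

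\begin{lem}\label{lin}
There is a holomorphic family of bounded operators $\Pi_u$ from $(0,1)$-forms to
$(1,0)$-forms of class $C^{1,\alpha}(\Sigma)$ such that, for a one-form $\beta$
of this class, the following are equivalent:\\
i) $d_u\beta=0$ and $(A_i,\beta)=0$ for all $i$;\\
ii) $\beta=d_uZ-\sum c_iA_i$ with $Z\in C^{2,\alpha}$ and $c_i\in\C$;\\
iii) $\beta^{1,0}=\Pi_u\beta^{0,1}$.
\end{lem}

\begin{pf}
Let $Z$ range over a closed complement to $\fk$ in $C^{2,\alpha}$. By Schauder
theory and Definition \ref{chart}, the maps
$(Z,c)\mapsto\eta=\bp_uZ-\sum c_iA_i^{0,1}$ form a holomorphic family of Banach
space isomorphisms. Put $\Pi_u\eta=\p_uZ-\sum c_iA_i^{1,0}$. Then ii) and iii)
are equivalent. Since $d_uA_i=0$ and $(A_i,A_j)=0$, ii) implies i).

Suppose that $\beta$ satisfies i), and subtract the form of type ii) with the
same $(0,1)$-part. The difference is a $\bp_u$-holomorphic $(1,0)$-form
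orthogonal to all $A_i^{0,1}$. It vanishes by Serre duality.
\end{pf}

\noindent{\sl Proof of Theorem \ref{classical}.}\\
{\it Existence.} By Lemma \ref{lin}, applied to $\Phi-\vf_0$, problem (\ref{mom})
is equivalent to
\begin{equation}\label{fix}
\vf=\vf_0+\Pi_uf_t(\vf).
\end{equation}
This is a nonlinear version of the classical integral equation for the Beltrami
problem \cite{AB}. Its right side depends only on $\vf|_Q$. Choose $C$ with
$\|\vf_0\|\le CR/2$. Since $C^{1,\alpha}(Q)$ is a Banach algebra, on the ball
$\|\vf\|\le CR$ we have
\begin{equation}\label{contr}
\|\Pi_u\,Df_t(\vf)\|\le C'\sum_s|t_s|R^{d_s-2}\le\tfrac12
\end{equation}
for small $\varepsilon$. As $f_t(0)=0$, the right side of (\ref{fix}) is a
contraction of this ball. The iterates starting at $\vf_0$ are holomorphic,
$\fk$-equivariant and converge locally uniformly. This proves a) and the
invariance of $H_s$.

{\it The Lax equation.} Write $\Phi-\vf_0=d_uZ-\sum c_iA_i$ as in
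Lemma \ref{lin}. Put $M_s=\p_sZ$ and define $X_s$ by
\[
X_su_i=\p_sc_i,\qquad X_sp_a=[p_a,M_s(x_a)],\qquad
X_sv_i=(A_i,[\Phi,M_s])+(X_sA_i,\Phi).
\]
Then
\begin{equation}\label{one}
\p_s\Phi=d_uM_s-X_sA .
\end{equation}
Near the marked points $A$ and $\Phi^{0,1}$ vanish, so $M_s$ is holomorphic there.
Differentiating $[\Phi\wedge\Phi]=0$ gives $[\Phi\wedge\p_s\Phi]=0$. Therefore
\begin{equation}\label{closed}
d_u[\Phi,M_s]=-[\Phi\wedge d_uM_s]=-[X_sA\wedge\Phi].
\end{equation}
For $k\in\fk$ it follows that $\langle k,[\Phi,M_s]\rangle$ is closed. Its
residues add up to zero, so $X_s$ is tangent to $\cR$.

Consider $\beta=X_s\Phi-[\Phi,M_s]$. It is $d_u$-closed by (\ref{closed}). By
the definition of $X_s$ it has no poles and $(A_i,\beta)=0$. Since $f_t$ is
equivariant, $\beta^{0,1}=Df_t(\vf)\beta^{1,0}$. Lemma \ref{lin} and
(\ref{contr}) now give $\beta=0$, that is,
\begin{equation}\label{two}
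X_s\Phi=[\Phi,M_s].
\end{equation}
Equations (\ref{one}) and (\ref{two}) together give (\ref{lax2}).

{\it The Hamiltonians.} Let $\de$ be tangent to $\cR$. In the wedge product of
two variations of $\Phi$ the terms containing the Hessians of the $P_r$ cancel,
because the Hessians are symmetric. What remains is
\begin{equation}\label{var}
(\de\Phi,\p_s\Phi)=\de H_s,\qquad
(\p_r\Phi,\p_s\Phi)=\p_rH_s-\p_sH_r .
\end{equation}
By (\ref{one}) and Stokes' formula the second expression equals
$(X_rA,X_sA)=0$. In the first we substitute (\ref{one}), integrate by parts, and
use $d_u\de\Phi=-[\de A\wedge\Phi]$ and (\ref{two}):
\[
\de H_s=\sum_a\langle M_s(x_a),\de p_a\rangle+(X_sA,\de\Phi)-(\de A,X_s\Phi).
\]
Now $\de v_i=(A_i,\de\Phi)+\sum_j(\p A_i/\p u_j,\Phi)\de u_j$, and the matrix in
the last sum is symmetric. Hence the last two terms above equal
$\sum_i(X_su_i\,\de v_i-X_sv_i\,\de u_i)$, and (\ref{ham}) holds. By (\ref{two}),
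$X_r$ preserves $P_s(L)$ at each point of $\Sigma$. Thus $X_rH_s=0$, and
(\ref{whit}) is proved.

Finally, (\ref{whit}) implies the zero curvature condition for the flows. Along
them, (\ref{lax2}) is the compatibility condition of $(\ka d+\cA)\psi=0$ and
$(\ka\,d/dt_s+M_s)\psi=0$. Since $M_s$ is single-valued, the monodromy of $\psi$
is constant. \hfill$\Box$\medskip

By (\ref{whit}) the form $\sum H_sdt_s$ is closed on every solution, so it defines
a tau function. For $\ka=0$ and fixed $t$ we obtain an autonomous system in
involution. Near a point where the Hitchin integrals form a complete independent
set, it remains completely integrable for small $t$.

\sub{3. Equivalent $\cW$-structures.}
At $t=0$ the Hamiltonian (\ref{Hs}) vanishes if $\rho_s$ is the $\bp$-derivative
of a differential supported in $Q$. At other times this equivalence is deformed.
Let $\g=\mathfrak{gl}_N$ with the trace form and $P_s=\tr L^{d_s}/d_s$. Put
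\[
f=\sum_st_s\rho_s\la^{d_s-1},\qquad h=\sum_{j\ge2}\epsilon_j\la^{j-1},
\]
where the $\epsilon_j$ are finitely many smooth $(1-j,0)$-differentials supported
in $Q$. The variation in the next statement is the $w_\infty$ transformation
familiar from \cite{Hu,FT}.

\begin{prop}
If $\sum_s\dot t_s\rho_s\la^{d_s-1}=h_{\bz}+h_\la f_z-h_zf_\la$ at some $t$, then
$\sum_s\dot t_sH_s=0$ at this $t$.
\end{prop}

\begin{pf}
Put $\mathsf a=\int_0^\la h\,d\la$ and $\mathsf b=\int_0^\la hf_\la\,d\la$. Then
$\omega=\tr\mathsf a(L)\,dz+\tr\mathsf b(L)\,d\bz$ is a global one-form supported
in $Q$. In a local flat frame, (\ref{mom}) reads $\bp L=\p(f(L))$. It gives
\[
d\omega=-\tr\,(\mathsf a_{\bz}+hf_z-\mathsf b_z)(L)\,dz\wedge d\bz .
\]
The polynomial in brackets vanishes at $\la=0$ and has derivative
$h_{\bz}+h_\la f_z-h_zf_\la$. The claim is therefore $\int d\omega=0$.
\end{pf}

\sub{4. Rational curves.}
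For $g=0$ we have $L_0=\sum_ap_a/(z-x_a)$, and $L$ is the limit of the iteration
\[
L^{(l+1)}(z)=L_0(z)-\frac1\pi\sum_st_s\ {\rm p.v.}\!\int
\frac{\rho_s(w)\nabla P_s(L^{(l)}(w))}{(z-w)^2}\,d^2w .
\]
For $\mathfrak{gl}_N$ this solves (\ref{LOeq}), after the quadratic and cubic
times are multiplied by $-1$ and $-1/2\ka$.

Take $\rho_s=\xi_s\bp\chi_a$ as in \cite{LO}. Here $\xi_s$ is a power of $z-x_a$,
and the $\chi_a$ are cutoff functions with disjoint supports, equal to one near
$x_a$. Let $r$ be attached in the same way to $x_b\ne x_a$. Then at $t=0$
\[
H_s=\Res_{x_a}\xi_sP_s(L_0),\qquad
\p_rH_s=\Res_{z=x_a}\Res_{w=x_b}
\frac{\xi_s(z)\xi_r(w)\langle\nabla P_s(L_0(z)),\nabla P_r(L_0(w))\rangle}{(z-w)^2}.
\]
For quadratic $P_r,P_s$ and $\xi_r=\xi_s=1$ these are the Schlesinger
Hamiltonians and their derivatives.

One would like to remove the restriction on $R$ in (\ref{dom}). An exact
solution shows that this is impossible.

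\begin{prop}\label{sharp}
There is a differential $\rho$ with $P=\tr L^3/3$ such that, for every $t\neq0$,
the Hamiltonian has no meromorphic continuation to $\cR$.
\end{prop}

\begin{pf}
Let the marked points be $0,\infty$, with residues $p,-p\in\mathfrak{gl}_N$. Put
$\sigma=\log|z|^2$ and $\rho=b(\sigma)z^2/\bz$, where $b\ge0$ is smooth with
compact support and $\max b=1$. For $L=\ell(\sigma)/z$ problem (\ref{mom})
becomes $\ell-tb\ell^2=p$. Its small solution is
$\ell=2p\,(1+\sqrt{1-4tbp}\,)^{-1}$, and
\[
H=-\frac13\int b\tr\ell^3\,d\sigma
=-\sum_{l\ge0}\frac{t^l\tr p^{l+3}}{2l+3}\binom{2l+3}{l}\int b^{l+1}d\sigma .
\]
Take $p={\rm diag}(\theta,0,\dots,0)$. We have
$\frac1{2l+3}\binom{2l+3}l\sim c\,4^ll^{-3/2}$. The integrals are bounded and
their $l$-th roots tend to one. So the series in $\theta$ has radius of
convergence $1/(4|t|)$ and is bounded on its disc of convergence. A meromorphic
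continuation would have a pole on the boundary of this disc, which is impossible.
\end{pf}

\section{Higher Knizhnik--Zamolodchikov--Bernard equations}

\noindent{\bf 1. Segal--Sugawara operators away from the critical level.}\\
Now let $\g$ be simple, with long roots of square length two, and let $\ka$ be an
indeterminate. Let $\VV$ be the vacuum vertex algebra of $\hat\g$ over $\C[\ka]$
at level $\ka-h^\vee$. The field of $v\in\VV$ is $v(z)=\sum v_{(i)}z^{-i-1}$.

We use the Feigin--Frenkel theorem \cite{FF}. It provides $\g$-invariant vectors
$S_j\in U(z^{-1}\g[z^{-1}])\subset\VV$, $1\le j\le{\rm rk}\,\g$, whose symbols are
the basic invariant polynomials, of degrees $d_j$, and which generate the centre
of $\VV/\ka\VV$. Centrality means that
\begin{equation}\label{cent}
S_{j(i)}\VV\subset\ka\VV\qquad(i\ge0).
\end{equation}
We take $S_1=\frac12\sum e_{-1}^ie_{-1}^i$ for an orthonormal basis $e^i$. Then
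$[S_{1(0)},y\otimes c(z)]=-\ka\,y\otimes c'(z)$ for $y\in\g$.

Let $\cO$ be a commutative $\C$-algebra of parameters. Let $\MM_a$ be the
$\hat\g$-module of level $\ka-h^\vee$ induced from the trivial representation of
$z_a\g[[z_a]]$. Put
\[
\MM=\cO\otimes(\MM_1\otimes_{\C[\ka]}\dots\otimes_{\C[\ka]}\MM_n).
\]
This module is free over $\C[\ka]$, and we denote its generating vector by
$\one$. To each time $t_s$ we attach an index $j(s)$, Laurent series
$\xi_{s,a}\in\C((z_a))$, and the operator
\[
\mathsf S_s=\sum_a\Res\xi_{s,a}(z_a)S_{j(s)}(z_a)\,dz_a ,
\]
where a field in $z_a$ acts on $\MM_a$. The $\cW$-structure is inserted by
\[
\cE=\exp(T/\ka),\qquad T=\sum_st_s\mathsf S_s ,
\]
which acts on $\MM[\ka^{-1}][[t]]$. The $\mathsf S_s$ need not commute or span a
Lie algebra.

\begin{defi}
A $\C[\ka]$-linear operator $Y$ on $\MM$ is regular if $\cE^{-1}Y\cE$ preserves
$\MM[[t]]$.
\end{defi}

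\begin{lem}\label{reg}
Let $\mathfrak L$ be the span of the operators $\Res c(z_a)v(z_a)dz_a$ with
$c\in\cO((z_a))$ and $v\in\VV$. All elements of $\mathfrak L$ are regular, and
$\ka\cE^{-1}\p_s\cE$ preserves $\MM[[t]]$.
\end{lem}

\begin{pf}
The commutator formula
\[
[\Res\xi S_j(z)dz,\ \Res c\,v(z)dz]
=\sum_{i\ge0}\frac1{i!}\Res\xi^{(i)}c\,(S_{j(i)}v)(z)\,dz
\]
has finitely many terms. With (\ref{cent}) it shows that $\ka^{-1}\ad T$ preserves
$\mathfrak L[[t]]$. It remains to use
\[
\cE^{-1}Y\cE=\sum_{l\ge0}\frac{(-\ka^{-1}\ad T)^l}{l!}Y,\qquad
\ka\cE^{-1}\p_s\cE=\sum_{l\ge0}\frac{(-\ka^{-1}\ad T)^l}{(l+1)!}\mathsf S_s .
\]
\end{pf}

\sub{2. Factorization of correlators.}
The next definition isolates what we need from the Ward identities.

\begin{defi}\label{corr}
Let $\cB$ be an associative algebra. A $\C[\ka]$-linear map
$\varpi:\MM\to\cB[\ka]$ with $\varpi(\one)=1$ is a correlator if there is a set of
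regular operators $Y$ such that\\
i) the vectors $Y_1\cdots Y_l\one$ span $\MM$ over $\C[\ka]$;\\
ii) $\varpi(Ym)=\varpi(m)\theta(Y)$ for all $m\in\MM$, with some
$\theta(Y)\in\cB[\ka]$.
\end{defi}

Put $\Psi=\varpi(\cE\one)\in\cB[\ka,\ka^{-1}][[t]]$. Its poles in $\ka$ grow with
the order in $t$. It has a unique Birkhoff factorization
\begin{equation}\label{birk}
\Psi=\Psi_-\Psi_+,\qquad \Psi_+\in\cB[\ka][[t]],\qquad
\Psi_-=1+\ka^{-1}F+O(\ka^{-2})\in\cB[\ka^{-1}][[t]],
\end{equation}
with $\Psi_\pm=1$ at $t=0$. Indeed, the components of degree $l$ in $t$ are found
successively from
\[
\Psi_{-,l}+\Psi_{+,l}=\Psi_l-\sum_{0<i<l}\Psi_{-,i}\Psi_{+,l-i}.
\]
The use of this factorization to produce a pencil of flat connections is
borrowed from mirror symmetry \cite{Ba,CG}.

\begin{prop}\label{fact}
For any correlator,
\begin{equation}\label{lattice}
\varpi(\cE\,\MM[[t]])\subset\Psi\,\cB[\ka][[t]].
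\end{equation}
The series $F\in\cB[[t]]$ satisfies
\begin{equation}\label{schr}
\ka\p_s\Psi_-=\Psi_-\p_sF,\qquad[\p_rF,\p_sF]=0 .
\end{equation}
Moreover, $\Psi_-$ depends only on the classes of the $S_j$ in $\VV/\ka\VV$.
\end{prop}

\begin{pf}
Put $Y^t=\cE^{-1}Y\cE$. The vectors $Y_1^t\cdots Y_l^t\one$ lie in $\MM[[t]]$ and
span $\MM$ at $t=0$. By induction on the order in $t$, every element of
$\MM[[t]]$ is a $t$-adically convergent combination of them with coefficients in
$\C[\ka,t]$. On these vectors
\[
\varpi(\cE\,Y_1^t\cdots Y_l^t\one)=\varpi(Y_1\cdots Y_l\,\cE\one)
=\Psi\,\theta(Y_l)\cdots\theta(Y_1).
\]
This proves (\ref{lattice}).

By (\ref{lattice}) and Lemma \ref{reg}, $K_s=\ka\Psi^{-1}\p_s\Psi$ lies in
$\cB[\ka][[t]]$. Consider the identity
\[
\ka\Psi_-^{-1}\p_s\Psi_-=\Psi_+K_s\Psi_+^{-1}-\ka(\p_s\Psi_+)\Psi_+^{-1}.
\]
Its right side contains no negative powers of $\ka$, and its left side is
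$\p_sF+O(\ka^{-1})$. So both equal $\p_sF$. Comparison of the mixed derivatives
of $\Psi_-$ gives the second equation in (\ref{schr}).

Finally, changing the $S_j$ modulo $\ka$ replaces $T$ by $T'=T+\ka Y$, with
$Y\in\sum_s t_s\mathfrak L$. The operator $w(e)=\exp(-eT/\ka)\exp(eT'/\ka)$ solves
\[
dw/de=\exp(-eT/\ka)\,Y\exp(eT/\ka)\,w,\qquad w(0)=1.
\]
By Lemma \ref{reg} it preserves $\MM[[t]]$. Hence, by (\ref{lattice}), the new
$\Psi'=\varpi(\cE w(1)\one)$ lies in $\Psi\cB[\ka][[t]]$, and it has the same
factor $\Psi_-$.
\end{pf}

\sub{3. Rational curves.}
Let $\cO=\C[x_a,(x_a-x_b)^{-1}]$, $z_a=z-x_a$ and
$\cB=\cO\otimes U(\g)^{\otimes n}$. Let $\g_{\rm out}$ be the $\cO$-span of the
functions $y\otimes(z-x_a)^{-l}$, $l\ge1$. It acts on $\MM$ through the Laurent
expansions at all the marked points, and the central cocycle vanishes on it by
the residue theorem. Partial fractions and the Poincar\'e--Birkhoff--Witt
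theorem give
\[
\MM=\cB[\ka]\one\oplus\g_{\rm out}\MM .
\]
Let $\varpi$ be the projection onto $\cB[\ka]$. The algebra $\cB$ acts on $\MM$
from the right, commuting with $\hat\g$, and $\varpi$ is right $\cB$-linear. So
$\varpi$ is a correlator: take for $Y$ the elements of $\g_{\rm out}$, with
$\theta(Y)=0$, and the right multiplications.

We use the times $s=(j,a,l)$ with $j\ge2$ and $0\le l\le d_j-2$, and let
$\mathsf S_s$ be $S_{j(l)}$ acting on $\MM_a$. Let $\mathsf S_a$ be $S_{1(0)}$
acting on $\MM_a$. Put
\[
H_a=\varpi(\mathsf S_a\one)=\sum_{b\ne a}\frac{\Omega_{ab}}{x_a-x_b},\qquad
h_s=\varpi(\mathsf S_s\one),
\]
where $\Omega_{ab}$ is $\sum e^i\otimes e^i$ in the factors $a,b$. The $h_s$ do
not depend on $\ka$. Indeed, normal ordering makes the nonnegative modes act
first. The projection then exchanges negative modes at $x_a$ for nonnegative
modes at the other points. No central term occurs in either step. Thus the $h_s$
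are the higher Gaudin Hamiltonians of \cite{FFR}. Together with the $H_a$ and the
centres of the factors $U(\g)$ they generate the Gaudin algebra.

\begin{theor}\label{KZ}
Let $F\in\cO\otimes(U(\g)^{\otimes n})^{\g}[[t]]$ be defined by (\ref{birk}), and
put
\[
\cF=\sum_{a<b}\Omega_{ab}\log(x_a-x_b)+F .
\]
Then
\begin{equation}\label{exp}
F=\sum_st_sh_s+\frac12\,\p_\ka\varpi(T^2\one)\big|_{\ka=0}+O(t^3),
\end{equation}
and all partial derivatives of $\cF$ with respect to the $x_a$ and $t_s$ commute:
\begin{equation}\label{comm}
d\cF\wedge d\cF=0 .
\end{equation}
Hence $d\pm\ka^{-1}d\cF$ is flat for every $\ka\ne0$. If a covector $\phi(x)$ on a
tensor product of $\g$-modules solves the KZ equations
$\ka\,\p\phi/\p x_a=\phi H_a$, then $\tilde\phi=\phi\Psi_-$ solves
$\ka\,d\tilde\phi=\tilde\phi\,d\cF$.
\end{theor}

Here $\phi\Psi$ is the conformal block $\phi$ with $\cE$ inserted, and
$\tilde\phi$ differs from it by the gauge transformation $\Psi_+$. Equations
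(\ref{comm}) are the commutativity equations of Losev and Manin \cite{LM}.
\medskip

\begin{pf}
The construction is $\g$-equivariant, so $F$ is invariant. Since $h_s$ does not
depend on $\ka$, we have $\Psi_{+,1}=0$, and the recursion for $\Psi_\pm$ gives
(\ref{exp}).

Write $\p_a=\p/\p x_a$. The Laurent expansion of $y\otimes c\in\g_{\rm out}$ at
$x_b$ is $y\otimes c(x_b+z_b)$. Its derivative in $x_a$ is the expansion of
$y\otimes\p_ac$, with the extra term $y\otimes c'$ if $b=a$. The commutator with
$\mathsf S_a$ cancels this term:
\[
[\ka\p_a+\mathsf S_a,\ y\otimes c]=\ka\,y\otimes\p_ac\in\ka\,\g_{\rm out}.
\]
Therefore the map $m\mapsto\varpi((\ka\p_a+\mathsf S_a)m)-\ka\p_a\varpi(m)$
vanishes on $\g_{\rm out}\MM$. It is right $\cB[\ka]$-linear and sends $\one$ to
$H_a$, so it equals $H_a\varpi(m)$. Apply this to $m=\cE\one$, which does not
depend on $x$. By Lemma \ref{reg} and (\ref{lattice}),
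\[
\ka\p_a\Psi+H_a\Psi=\varpi\big(\cE\,(\cE^{-1}\mathsf S_a\cE)\one\big)
\in\Psi\,\cB[\ka][[t]].
\]
As in Proposition \ref{fact}, it follows that
$\Psi_-^{-1}(\ka\p_a\Psi_-+H_a\Psi_-)$ contains no negative powers of $\ka$. This
expression is $H_a+\p_aF+O(\ka^{-1})$, so it equals $\p_a\cF$. Together with
(\ref{schr}) we obtain
\[
\Psi_-^{-1}\circ\Big(\ka d+\sum_aH_adx_a\Big)\circ\Psi_-=\ka d+d\cF .
\]
The operator in brackets is the KZ connection, extended trivially in $t$, and
its square is zero. The square of the right side is $d\cF\wedge d\cF$. This proves
(\ref{comm}). The same identity gives the assertion about $\tilde\phi$.
\end{pf}

\sub{4. Curves of arbitrary genus.}
Let $G$ be simply connected. Let ${\rm Bun}$ be the stack of $G$-bundles on
$\Sigma$ with trivialized fibres at the marked points. Bundles trivialized over
the formal discs form a $K$-torsor $\widehat{\rm Bun}\to{\rm Bun}$, where
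${\rm Lie}\,K=\bigoplus z_a\g[[z_a]]$. If $n=0$ we use one auxiliary point,
$K=G[[z]]$ and $\MM=\cO\otimes\VV$. The proofs in Subsections 3.1 and 3.2 are
unchanged.

We need the uniformization theorem in the following form \cite{BD,BF}. The
algebra $\bigoplus\g((z_a))$ acts on $\widehat{\rm Bun}$ by vector fields that
span every tangent space. This action lifts to an action of level $k$ on the
$k$-th power of the basic line bundle, by first order operators depending
affinely on $k$.

Choose an affine \'etale chart $U\to{\rm Bun}$ with \'etale coordinates $u_i$, a
lift $\iota:U\to\widehat{\rm Bun}$, and a trivialization of the line bundle over
$U$. Such data exist near every point without infinitesimal automorphisms. Let
$\cO$ and $\cD$ be the algebras of functions and of differential operators on
$U$. A function $\psi$ on $U$ extends to a $K$-invariant section $\tilde\psi$
over $U\times K$. Define $\varpi:\MM\to\cD[\ka]$ by
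\[
\varpi(c\otimes y\one)\,\psi=c\,\iota^*(y\tilde\psi),
\]
where $c\in\cO$ and $y$ is a product of modes of currents. This is the usual
expression of correlators of currents as differential operators applied to a
conformal block.

\begin{theor}\label{KZB}
The operator $\Psi=\varpi(\cE\one)$ factors as $\Psi_+\Psi_-$, where
$\Psi_+\in\cD[\ka][[t]]$, $\Psi_\pm=1$ at $t=0$, and
\[
\ka\p_s\Psi_-=\hat H_s(t)\Psi_- .
\]
The operators $\hat H_s\in\cD[[t]]$ do not depend on $\ka$ and satisfy
\[
[\hat H_r,\hat H_s]=0,\qquad \p_r\hat H_s=\p_s\hat H_r,\qquad
\hat H_s(0)=\varpi(\mathsf S_s\one)\big|_{\ka=0}.
\]
\end{theor}

The $\hat H_s(0)$ are the quantum Hitchin Hamiltonians of Beilinson and Drinfeld
\cite{BD}. So for every conformal block $\psi$ the correlator $\Psi\psi$, after
the gauge transformation $\Psi_+^{-1}$, solves compatible Schr\"odinger equations
in all the $\cW$-times. For $j(s)=1$ the operators $\mathsf S_s/\ka$ are the
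Virasoro generators that define the KZB connection.
\medskip

\begin{pf}
By Proposition \ref{fact} it suffices to show that $\varpi$ is a correlator with
values in the opposite algebra $\cB=\cD^{\rm op}$. Consider loops with
coefficients in $\cO$. Choose loops $\zeta_i$ whose vector fields along $\iota$
are $d\iota(\p/\p u_i)$. Take for $Y$ the multiplications by $\cO$, the loops
$\zeta$ whose vector fields vanish along $\iota$, and the operators
$\p/\p u_i+\zeta_i$. They are regular by Lemma \ref{reg}, since $\cO$ and
$\p/\p u_i$ commute with $\cE$. The chain rule gives
\[
\varpi(\zeta m)=c_\zeta\,\varpi(m),\qquad
\varpi\big((\p/\p u_i+\zeta_i)m\big)=(\p/\p u_i+c_i)\circ\varpi(m),
\]
with $c_\zeta,c_i\in\cO[\ka]$. This is condition ii) of Definition \ref{corr}.

Modulo ${\rm Lie}\,K$, every loop is an $\cO$-combination of the $\zeta$ and the
$\zeta_i$. For the Poincar\'e--Birkhoff--Witt filtration, ${\rm gr}\,\MM$ is the
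symmetric algebra over $\cO[\ka]$ of the loops modulo ${\rm Lie}\,K$. Our
operators act on it as multiplications by a set of generators. Condition i)
follows by induction on the filtration.
\end{pf}

\section{Holomorphic dependence on the higher times}

\noindent{\bf 1. Statement.}\\
We return to rational curves and to the series $\cF$ of Theorem \ref{KZ}.

\begin{theor}\label{conv}
Let $V$ be a tensor product of $n$ finite-dimensional irreducible $\g$-modules.
There is a dense open set of configurations $x^0$ with the following property.
For every $q\ge1$ there is a holomorphic function $C(x,t)$ near $(x^0,0)$, with
values in ${\rm End}_\g V$, such that
\[
dC\wedge dC=0,\qquad C=\cF|_V+O(t^{q+1}).
\]
\end{theor}

Thus $d\pm\ka^{-1}dC$ is a holomorphic flat extension of the KZ connection, on a
neighbourhood independent of $\ka$, and $\p_sC=h_s$ at $t=0$.

When the $H_a$ alone have simple spectrum, a Cauchy--Kovalevskaya argument of the
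kind used by Hertling and Manin \cite{HM} would suffice. In general they do not,
and the initial manifold $t=0$ is characteristic. Theorem \ref{KZ} supplies the
compatibility conditions needed in this case. We use two further results.

\noindent$\bullet$ For generic $x$ the Gaudin algebra is diagonalizable with
simple joint spectrum on the singular vectors of $V$ (Rybnikov \cite{Ry}).

\noindent$\bullet$ Rank the derivatives of unknown functions by total order, then
lexicographically by multi-index, then by the number of the unknown. Suppose that
an analytic system is orthonomic, that is, solved for distinct derivatives in
terms of parametric derivatives of lower rank. Suppose also that it is passive,
that is, its cross-differentiation conditions follow from the system. Then it has
an analytic solution for arbitrary analytic initial data (Riquier \cite{Ri}).

\sub{2. Reduction to the Darboux system.}
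It is enough to work on the space of singular vectors of one weight. Let $p$ be
its dimension. We use power series in $t$ with coefficients holomorphic near
$x^0$, and denote by $I$ the ideal generated by the $t_s$.

For generic $x^0$ some linear combination of the derivatives of $\cF$ has
distinct eigenvalues at $(x^0,0)$. It can be diagonalized over our ring, and all
the derivatives commute with it by (\ref{comm}). Hence $d\cF=E\Lambda E^{-1}$,
where $\Lambda$ is a diagonal matrix of one-forms. Put $\Gamma=E^{-1}dE$. Since
$d\cF$ is closed,
\[
d\Lambda_i=0,\qquad\Gamma_{ij}\wedge(\Lambda_j-\Lambda_i)=0 .
\]
So $\Lambda_i=dy_i$. For $i\neq j$ the form $\theta_{ij}=d(y_j-y_i)$ is nonzero at
$(x^0,0)$, and therefore $\Gamma_{ij}=\ga_{ij}\theta_{ij}$ for some functions
$\ga_{ij}$. The diagonal part of $d\Gamma+\Gamma\wedge\Gamma=0$ gives
$d\Gamma_{ii}=0$, and we rescale the columns of $E$ so that $\Gamma_{ii}=0$. The
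off-diagonal part is
\begin{equation}\label{darb}
\Big(d\ga_{ij}+\sum_{k\ne i,j}\ga_{ik}\ga_{kj}\theta_{ik}\Big)\wedge\theta_{ij}=0 .
\end{equation}

If the $y_i$ are regarded as independent coordinates on $\C^p$, then (\ref{darb})
is the classical Darboux system
\begin{equation}\label{darb2}
\frac{\p\ga_{ij}}{\p y_k}=-\ga_{ik}\ga_{kj}\quad(k\ne i,j),\qquad
\sum_k\frac{\p\ga_{ij}}{\p y_k}=0 .
\end{equation}
It is passive. Indeed, for distinct $i,j,k,l$ it gives
$\p^2\ga_{ij}/\p y_k\p y_l=\ga_{ik}\ga_{kl}\ga_{lj}+\ga_{il}\ga_{lk}\ga_{kj}$,
which is symmetric in $k,l$. Also $\sum_k\p/\p y_k$ annihilates the right sides.

Call a pair $i\neq j$ {\it degenerate} if the restriction of $\theta_{ij}$ to the
submanifold $t=0$ vanishes identically, and {\it separated} otherwise. For $x^0$
in a dense open set we can choose constant vectors $\xi$ in the $x$-directions
and $\eta$ in the $t$-directions such that at $(x^0,0)$
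\[
\theta_{ij}(\xi)\ne0\ \text{ for separated pairs},\qquad
\theta_{ij}(\eta)\ne0\ \text{ for degenerate pairs}.
\]
Let $\bar y(x,t)$ be the Taylor polynomial of $y$ of degree $q+1$ in $t$. Then
$d\bar y\equiv dy$ modulo $I^{q+1}$.

\begin{lem}\label{gours}
System (\ref{darb2}) has a holomorphic solution $\tilde\ga$ near $y^0=y(x^0,0)$
such that $\tilde\ga(\bar y(x,t))\equiv\ga(x,t)$ modulo $I^{q+1}$.
\end{lem}

\begin{pf}
{\it Construction.} Assume that both kinds of pairs occur. Otherwise omit the
corresponding curve below. The vectors $\xi y$ and $\eta y$ are independent: the
first is nonzero with equal components on a degenerate pair, while the second
has different components there. So we can introduce coordinates $w$ on $\C^p$ by
\[
y=\bar y(x^0+w_1\xi,0)+\bar y(x^0,w_2\eta)-y^0+\sum_{l\ge3}w_le_l ,
\]
with suitable constant vectors $e_l$. Write $D_l=\p/\p w_l$. For a degenerate
pair, $\theta_{ij}(D_1)=0$ identically. Hence (\ref{darb}) takes the form
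\begin{align*}
D_l\ga_{ij}&=c_{ijl}D_1\ga_{ij}+Q_{ijl}\quad(l\ge2)
&&\text{for separated pairs},\\
D_1\ga_{ij}=Q_{ij1},\qquad D_l\ga_{ij}&=c_{ijl}D_2\ga_{ij}+Q_{ijl}\quad(l\ge3)
&&\text{for degenerate pairs}.
\end{align*}
Here the $c$ are holomorphic in $w$, and the $Q$ are quadratic in $\ga$ with
holomorphic coefficients. This system is orthonomic for the ranking with
$D_1<D_2<\cdots$, and it is passive because (\ref{darb2}) is. Its initial data
are the separated unknowns on the $w_1$-axis and the degenerate unknowns on the
$w_2$-axis. For the former we prescribe $\ga_{ij}(x^0+w_1\xi,0)$. For the latter
we prescribe the Taylor polynomials of degree $q$ of $\ga_{ij}(x^0,w_2\eta)$.
Riquier's theorem gives $\tilde\ga$.

{\it Comparison.} Put $\de=\tilde\ga(\bar y)-\ga$. Subtracting the two instances
of (\ref{darb}) gives
\begin{equation}\label{diff}
\Big(d\de_{ij}+\sum_{k\ne i,j}
\big(\de_{ik}\tilde\ga_{kj}(\bar y)+\ga_{ik}\de_{kj}\big)\theta_{ik}\Big)
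\wedge\theta_{ij}\equiv0\pmod{I^{q+1}}.
\end{equation}
Suppose that $\de\in I^l$ with $0\le l\le q$. We show that its component
$\de^{(l)}$ of degree $l$ in $t$ vanishes.

Let $(i,j)$ be separated. If $l\ge1$, evaluate (\ref{diff}) on $(\p_s,\xi)$ and
take the terms of degree $l-1$. This gives $\p_s\de_{ij}^{(l)}=0$ for all $s$, so
$\de^{(l)}_{ij}=0$. If $l=0$, restrict (\ref{diff}) to $t=0$. A term with $(i,k)$
or $(k,j)$ degenerate drops out, because then $\theta_{ik}$ restricts to $0$ or to
$\theta_{ij}$. We are left with a homogeneous linear system for the separated
$\de_{ij}^{(0)}$ alone. It expresses all their derivatives through themselves and
their derivatives along $\xi$. They vanish on the line $x^0+\C\xi$. Hence they
vanish to all orders along it, and so identically.

Let $(i,j)$ be degenerate. Then $\theta_{ij}(\p/\p x_a)\in I$. Let $\nu_{ij}(x,t)$
be the part of $y_j-y_i$ linear in $t$, so that $\nu_{ij}(x,\eta)\neq0$. The terms
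of degree $l-1$ in (\ref{diff}), evaluated on $(\p_s,\eta)$, show that
$\de^{(l)}_{ij}$ is constant along the kernel of $\nu_{ij}(x,\cdot)$. Hence
\[
\de_{ij}^{(l)}=\epsilon_{ij}(x)\,\nu_{ij}(x,t)^l ,
\]
which is also true for $l=0$. Now evaluate (\ref{diff}) on $(\p/\p x_a,\eta)$,
take the terms of degree $l$, and set $t=\eta$. The separated components of
degree $l$ are already zero. We obtain a homogeneous linear system
$\p\epsilon/\p x_a=B_a(x)\epsilon$ with holomorphic coefficients for the vector
$\epsilon=(\epsilon_{ij})$. The data on the $w_2$-axis give $\epsilon(x^0)=0$, so
$\epsilon=0$.

Thus $\de\in I^{l+1}$, and induction on $l$ completes the proof.
\end{pf}

\sub{3. Proof of Theorem \ref{conv}.}
On $\C^p$ put $\tilde\Lambda={\rm diag}(dy_i)$. By (\ref{darb}) the form
$\tilde\Gamma=[\tilde\ga,\tilde\Lambda]$ is flat. Hence there is a holomorphic
matrix $\tilde E$ with $\tilde E^{-1}d\tilde E=\tilde\Gamma$ and
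$\tilde E(y^0)=E(x^0,0)$. The form $\tilde E\tilde\Lambda\tilde E^{-1}$ is closed
and has square zero. Write it as $d\tilde C$ with $\tilde C(y^0)=\cF(x^0,0)$, and
put $C=\tilde C(\bar y(x,t))$. Then $C$ is holomorphic and $dC\wedge dC=0$.

By Lemma \ref{gours} the pullback of $\tilde\Gamma$ agrees with $\Gamma$ modulo
$I^{q+1}$. Therefore $\tilde E(\bar y)\equiv E$, then $dC\equiv d\cF$, and finally
$C\equiv\cF$ modulo $I^{q+1}$. \hfill$\Box$

\section{Conclusion}

The higher Hitchin integrals extend away from the critical level to compatible
non-autonomous systems, both classically and after quantization. In both cases
the Hamiltonians can be chosen independent of $\ka$, so that the zero curvature
condition splits into commutativity and the existence of a potential.

The results have three limitations. First, the classical hierarchy is local.
Proposition \ref{sharp} shows that this is unavoidable for equation (\ref{mom})
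with fixed differentials $\rho_s$. It does not exclude a continuation in which the
representatives of the $\cW$-structure are changed. Second, the universal series
$\cF$ is formal, and the holomorphic functions of Theorem \ref{conv} depend on the
module. We have not found one series that converges in all finite-dimensional
modules, and in positive genus the quantum result is only formal. Third, the
classical times are defined by smooth differentials and the quantum times by
modes of fields. We have not determined the change of times, beyond the first
order, which should relate the two constructions in the classical limit.

\end{document}
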